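\documentclass[envcountsame]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\renewcommand{\qed}{\hfill$\square$\medskip}
\def\problem#1{\textsc{#1}}
\def\blank{\mbox{\textvisiblespace}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title{Bounded-bandwidth reconfiguration\\ via cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Wrochna proved that reconfiguring walks in a fixed digraph is PSPACE-complete, and deduced the same for shortest paths, independent sets and colorings in graphs of bounded bandwidth. We give a simpler proof, without string rewriting systems. The digraph is defined in one line from the rule of a cellular automaton. Correctness rests on one invariant: every walk determines a future of the automaton, and a move adds or removes at most one point of that future.
\end{abstract}

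\section{Introduction}
A reconfiguration problem asks whether two solutions of a combinatorial problem are joined by a sequence of solutions, each obtained from the previous one by an elementary move. A move may recolor one vertex of a proper coloring, relocate one token of an independent set, or replace one vertex of a shortest path. In all three cases the question is PSPACE-complete \cite{bonsmacereceda,hearn,bonsma}.

The underlying search problems are easy on graphs of bounded treewidth. Answering a question of Bonsma, Wrochna~\cite{wrochna} showed that the reconfiguration problems stay PSPACE-complete there, and even under the stronger restriction of bounded bandwidth. The heart of his theorem is the hardness of \problem{$H$-Word Reachability}, in which a walk in a fixed digraph $H$ is changed one vertex at a time. This has become a standard starting point for reductions. It is used for vertex deletion problems~\cite{mnrw}, for constraint logic of bounded bandwidth~\cite{zanden}, and recently for token sliding on outerplanar graphs~\cite{ms}.

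The only proof of it that we know is the original one, which~\cite{mnrw} also follows. It consists of three simulations. A Turing machine is first turned into a symmetric string rewriting system. The rules are then split, using auxiliary letters, so that each changes a single letter. Finally, strings are encoded as walks made of overlapping pairs of letters and special symbols, one for each rule. Each stage needs its own argument that no unintended derivations arise. For the last two this means a decoding map that has to be checked against every kind of move.

\subsubsection*{Results}
We reprove the theorem in full. There is a fixed digraph for which the word problem above is PSPACE-complete (Theorem~\ref{thm:words}). There are constants $k,b$ such that reachability for shortest paths, maximum independent sets and $k$-colorings is PSPACE-complete in bandwidth at most $b$, and the same holds for list colorings of chains of onions (Propositions~\ref{prop:path}--\ref{prop:col}).

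The simplification is that one simulation replaces the three. We view the computation table of the machine as the run of a cellular automaton, and a word as a path across this table. A symbol consists of the two arguments of the local rule and a clock modulo~3. There is a single constraint on consecutive symbols. The analysis of a move has two cases, according to whether a clock changes, and neither looks at what the rule is.

Several ingredients are borrowed. Clocks modulo~3 are Nakamura's device for running a cellular automaton asynchronously~\cite{nakamura}. G\'acs~\cite{gacs} describes this ``marching soldiers'' scheme and recovers a synchronous history from the clocks; see~\cite{baburin} for recent work on such simulations. Lifting a 3-coloring to integer heights is familiar in recoloring~\cite{cereceda}. That backward steps do no harm to a deterministic computation goes back to Post~\cite{post} (see also~\cite{lewis}) and is used in~\cite{wrochna} too. What we add is that no update rule has to be imposed on the clocked cells: a static constraint on neighbors suffices, because every change it permits preserves the future. The use of end markers in Theorem~\ref{thm:words} and the short reductions of Section~\ref{sec:bandwidth} follow Wrochna, and are proved here for completeness. His algorithm for bounded treedepth is a separate result, which we do not revisit.

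\medskip
Each problem is defined where it is first needed. We assume only that PSPACE-complete languages exist and that $\mathrm{NPSPACE}=\mathrm{PSPACE}$~\cite{savitch}. The latter puts all our reachability problems in PSPACE, since the moves can be guessed one by one, so the proofs address hardness only.

\section{Cellular automata}\label{sec:ca}
We start from the textbook fact that each entry in the computation table of a Turing machine is a function of three entries of the previous row. Grouping the entries in pairs turns three into two. Simulations of this kind are classical~\cite{smith}.

An \emph{automaton} is a finite set $\Gamma$ of values, with a distinguished value $0$ and a function $g\colon\Gamma^2\to\Gamma$ such that $g(0,0)=0$. Given a width $n\ge3$, a \emph{site} is a pair $(i,t)$ of a position $i\in\{1,\dots,n\}$ and a time $t\in\ZZ$ with $i+t$ even. Values are assigned to sites by the rule
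\begin{equation}\label{eq:rule}
X(i,t)=g\bigl(X(i-1,t-1),\,X(i+1,t-1)\bigr),
\end{equation}
where $X(0,\cdot)$ and $X(n+1,\cdot)$ are always read as $0$. An \emph{initial row} gives the values at time $0$. Its \emph{run} is its extension by~\eqref{eq:rule} to all sites with $t\ge0$. An assignment of values \emph{dies out} if it is nonzero at only finitely many sites.

\begin{lemma}\label{lem:ca}
For some fixed automaton it is PSPACE-hard to decide, given a width $n$ and an initial row, whether the run dies out.
\end{lemma}
\begin{proof}
Fix a deterministic one-tape machine $M$ that recognizes a PSPACE-complete language in polynomial space. We may assume that it blanks its tape before accepting and idles forever instead of rejecting. Write its configuration at time $t$ as $(c^t_j)_{j\in\ZZ}$ over a finite alphabet $\Delta$, where $c^t_j$ is the content of cell $j$, together with the state if the head is there. Let the head disappear one step after acceptance. Thus if $M$ accepts, all late configurations are entirely blank, and otherwise none is. There is a function $f\colon\Delta^3\to\Delta$, depending only on $M$ and sending three blanks to a blank, such that $c^{t+1}_j=f(c^t_{j-1},c^t_j,c^t_{j+1})$. Put
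\[
\Gamma=\Delta^2,\qquad 0=(\blank,\blank),\qquad
g\bigl((a,b),(c,d)\bigr)=\bigl(f(a,b,c),f(b,c,d)\bigr).
\]

Given an input, choose a polynomially bounded $n\ge3$ and number the cells so that the input and the head stay within cells $2,\dots,n$. Then $X(i,t)=(c^t_i,c^t_{i+1})$ satisfies~\eqref{eq:rule} and equals $0$ for $i=0$ and $i=n+1$. So $X$ is the run of an initial row that can be read off the input. At each time the pairs at the sites cover all of the cells $2,\dots,n$. Hence $X$ dies out if and only if $M$ accepts.
\qed\end{proof}

\section{The intermediary problem}\label{sec:words}
For a digraph $H=(\Sigma,E)$, an \emph{$H$-word} is a word $w_1\dots w_n$ over $\Sigma$ with $w_iw_{i+1}\in E$ for all $i<n$. A \emph{move} turns an $H$-word into another by changing one symbol. \problem{$H$-Word Reachability} asks whether two given $H$-words are joined by a sequence of moves.

Take the automaton of Lemma~\ref{lem:ca} and let $\Sigma=\Gamma\times\ZZ_3\times\Gamma$. The symbol $(a,\tau,b)$ has \emph{left input} $a$, \emph{clock} $\tau$, \emph{right input} $b$, and \emph{output} $g(a,b)$. It is \emph{ahead of} the symbols with clock $\tau-1$. Two symbols may be consecutive if
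\begin{quote}
one of them is ahead of the other, and its input on the side facing the other equals the other's output.
\end{quote}
In formulas, $H$ has an arc from $(a,\tau,b)$ to $(c,\sigma,d)$ if and only if
\[
\bigl(\sigma=\tau+1\ \text{ and }\ c=g(a,b)\bigr)
\quad\text{or}\quad
\bigl(\tau=\sigma+1\ \text{ and }\ b=g(c,d)\bigr).
\]
An $H$-word is \emph{anchored} if the left input of its first symbol and the right input of its last symbol are both $0$.

\begin{lemma}\label{lem:main}
It is PSPACE-hard to decide whether two anchored $H$-words of length $n\ge3$ are joined by moves through anchored $H$-words.
\end{lemma}
\begin{proof}
Let $X$ be the run of a given initial row of width $n$. A \emph{cut} is a sequence of sites $(1,t_1),\dots,(n,t_n)$ with $|t_i-t_{i+1}|=1$ for all $i<n$ (Fig.~\ref{fig:cut}). A cut with positive times \emph{spells} the word whose $i$-th symbol is
\[
\bigl(X(i-1,t_i-1),\ t_i\bmod3,\ X(i+1,t_i-1)\bigr).
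\]
By~\eqref{eq:rule} this symbol has output $X(i,t_i)$, so the word is an anchored $H$-word. Let $s$ be spelled by the cut with times $1,2,1,2,\dots$; to compute it we need $X$ only at times $0$ and $1$. Let $z$ be $s$ with all inputs replaced by $0$. This is an anchored $H$-word because $g(0,0)=0$. We show that $s$ is joined to $z$ if and only if $X$ dies out.

Suppose $X$ dies out. Starting from the cut of $s$, add $2$ to the times at the odd positions, one by one, and then to those at the even positions. Each step yields a cut and changes one symbol of the word spelled. After $3m$ such rounds the clocks are again those of $s$, and for large $m$ all inputs are $0$. We have reached~$z$.

For the converse, consider any anchored $H$-word $w$ of length $n$. Its consecutive clocks differ by $\pm1$, so there is a cut whose times $t_i$ reduce to the clocks modulo~3. This cut is unique up to a shift in time. Define the \emph{future} $X_w$ on the sites $(i,t)$ with $t\ge t_i$ by placing the output of $w_i$ at $(i,t_i)$ and applying~\eqref{eq:rule} for $t>t_i$. The recursion is well defined, since at such a site $t-1\ge t_i+1\ge t_{i\pm1}$. Whether $X_w$ dies out does not depend on the shift.

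The future $X_z$ is identically $0$, while $X_s$ is $X$ without its initial row. It therefore suffices to show that \emph{a move changes the future only by adding or removing at most one site}. Let $w$ and $w'$ be anchored $H$-words differing only at position $j$. By \emph{neighbors} we mean their one or two common symbols at positions $j\pm1$.

\smallskip\noindent
\emph{Case 1: $w_j$ and $w'_j$ have the same clock.}
Use the same cut for both words. If some neighbor is ahead of $w_j$ and $w'_j$, its input facing position $j$ equals the output of both. Otherwise $w_j$ and $w'_j$ are ahead of every neighbor, so each of their inputs is prescribed, by a neighbor or by anchoring. Either way they have the same output, and $X_{w'}=X_w$.

\smallskip\noindent
\emph{Case 2: $w_j$ and $w'_j$ have different clocks.}
Then every neighbor has the third clock value, say $\tau$. By symmetry assume that $w_j$ has clock $\tau-1$ and $w'_j$ has clock $\tau+1$. In the cut of $w$ the neighbors are at time $t_j+1$, so raising $t_j$ by $2$ gives a cut for $w'$. As $w'_j$ is ahead of its neighbors, its inputs are $X_w(j-1,t_j+1)$ and $X_w(j+1,t_j+1)$; at an end of the word this uses anchoring. By~\eqref{eq:rule} its output is $X_w(j,t_j+2)$. Thus $X_w$ agrees with the outputs of $w'$ on the new cut and obeys~\eqref{eq:rule} above it. So $X_{w'}$ is $X_w$ with the site $(j,t_j)$ removed.
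\qed\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=8mm,y=5mm]
\fill[black!10] (1,1)--(2,2)--(3,1)--(4,2)--(5,3)--(6,2)--(6,5.4)--(1,5.4)--cycle;
\draw[thick] (1,1)--(2,2)--(3,1)--(4,2)--(5,3)--(6,2);
\draw[thick,dashed] (2,2)--(3,3)--(4,2);
\foreach \x in {1,3,5} {\foreach \y in {1,3,5} {\fill (\x,\y) circle (1.5pt);}}
\foreach \x in {2,4,6} {\foreach \y in {0,2,4} {\fill (\x,\y) circle (1.5pt);}}
\draw[->] (0,0)--(0,5.4) node[left] {$t$};
\node at (3,0) {$j$};
\end{tikzpicture}
\caption{The sites, the cut of a word, and its future (shaded). Changing the clock at position $j$ gives the dashed cut and removes one site from the future.}
\label{fig:cut}
\end{figure}

Lemma~\ref{lem:main} is all that Section~\ref{sec:bandwidth} needs. To obtain the unrestricted word problem, we enforce anchoring with two end markers.

\begin{theorem}\label{thm:words}
\problem{$H^+$-Word Reachability} is PSPACE-complete for some fixed digraph $H^+$.
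\end{theorem}
\begin{proof}
Add two vertices $\vdash$ and $\dashv$ to $H$. For each $x\in\Sigma$ with left input $0$, add a copy $x^L$ with an arc from $\vdash$ and arcs to the out-neighbors of $x$ in $H$. For each $x\in\Sigma$ with right input $0$, add a copy $x^R$ with an arc to $\dashv$ and arcs from the in-neighbors of $x$ in $H$. Call the result $H^+$. For $n\ge3$, the map
\[
w_1\dots w_n\ \longmapsto\ {\vdash}\,w_1^L\,w_2\dots w_{n-1}\,w_n^R\,{\dashv}
\]
is a bijection from the anchored $H$-words of length $n$ to the $H^+$-words of length $n+2$ that begin with $\vdash$ and end with $\dashv$. It preserves moves in both directions. No move can change a marker, since $\vdash$ is the only in-neighbor of $w_1^L$ and $\dashv$ is the only out-neighbor of $w_n^R$. The theorem now follows from Lemma~\ref{lem:main}.
\qed\end{proof}

\section{Consequences for bounded bandwidth}\label{sec:bandwidth}
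A graph has \emph{bandwidth} at most $b$ if its vertices can be ordered so that the ends of each edge are at most $b$ places apart. Suppose the vertices are partitioned into a sequence of \emph{buckets} of size at most $m$, and each edge lies within a bucket or joins consecutive buckets. Listing the buckets in order shows that the bandwidth is at most $2m$.

Throughout this section, $s$ and $z$ form an instance of length $n$ of the problem in Lemma~\ref{lem:main}. Let $L_1$ be the set of symbols with left input $0$, let $L_n$ be the set of those with right input $0$, and let $L_i=\Sigma$ for $1<i<n$. An $H$-word $w$ of length $n$ is anchored exactly when $w_i\in L_i$ for all $i$. Put $V_i=\{i\}\times L_i$. In each reduction, the two given solutions are ones that correspond to $s$ and $z$.

The solutions in \problem{Shortest Path Reachability} are the shortest paths between two given vertices $p,q$ of a graph, and a move replaces one vertex of the path.

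\begin{proposition}\label{prop:path}
\problem{Shortest Path Reachability} is PSPACE-complete on graphs of bandwidth at most $2|\Sigma|$.
\end{proposition}
\begin{proof}
Take the buckets $\{p\},V_1,\dots,V_n,\{q\}$. Join $p$ to all of $V_1$, join $q$ to all of $V_n$, and join $(i,x)$ to $(i+1,y)$ whenever $xy\in E$. Every path from $p$ to $q$ meets all buckets. The paths meeting each bucket once correspond to the anchored $H$-words of length $n$, so they exist and are exactly the shortest paths. Replacing one vertex is the same as changing one symbol.
\qed\end{proof}

The solutions in \problem{Maximum Independent Set Reachability} are the independent sets of maximum size, and a move (a \emph{token jump}) exchanges one vertex for another.

\begin{proposition}\label{prop:is}
\problem{Maximum Independent Set Reachability} is PSPACE-complete on graphs of bandwidth at most $2|\Sigma|$.
\end{proposition}
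\begin{proof}
Take the buckets $V_1,\dots,V_n$, make each a clique, and join $(i,x)$ to $(i+1,y)$ whenever $xy\notin E$. An independent set has at most one vertex in each bucket. Those of size $n$ correspond to the anchored $H$-words of length $n$, so they are exactly the maximum ones. A jump between two of them is the same as a change of one symbol.
\qed\end{proof}

Every jump here stays within a clique, so the result also holds when tokens must slide along edges. It also holds when a move adds or removes a vertex and the size must stay at least $n-1$, because removals and additions then alternate.

In \problem{$k$-List-Coloring Reachability} each vertex has a list of permitted colors from a common set of $k$ colors. The solutions are the proper colorings that respect the lists, and a move recolors one vertex. A \emph{chain of onions of width $m$} consists of vertices $u_1,\dots,u_n$ and, for each $i<n$, another $m$ vertices joined to $u_i$ and $u_{i+1}$, with no other edges. We call these additional vertices \emph{guards}. Such a graph has pathwidth at most~2.

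\begin{proposition}\label{prop:list}
For $k=2|\Sigma|$, \problem{$k$-List-Coloring Reachability} is PSPACE-complete on chains of onions of width $|\Sigma^2\setminus E|$.
\end{proposition}
\begin{proof}
Use the colors $\Sigma\times\ZZ_2$ and write $x^i$ for $(x,i\bmod2)$. Give $u_i$ the list $\{x^i\mid x\in L_i\}$, so that a coloring of $u_1,\dots,u_n$ encodes a word $w$. For each $xy\in\Sigma^2\setminus E$, one guard between $u_i$ and $u_{i+1}$ gets the list $\{x^i,y^{i+1}\}$. By parity, only $u_i$ can block its first color and only $u_{i+1}$ its second. It thus has an available color unless $w_iw_{i+1}=xy$. So the words encoded by solutions are exactly the anchored $H$-words of length $n$, and recoloring a vertex changes at most one symbol.

Conversely, the guards are pairwise nonadjacent, so any two solutions encoding the same word are joined by recoloring guards. Let anchored $H$-words $w,w'$ differ only at position $j$. Every guard has a color available under both words. Indeed, otherwise $x\in\{w_i,w'_i\}$ and $y\in\{w_{i+1},w'_{i+1}\}$ for some $i$ and some $xy\notin E$. As the words agree at one of these two positions, one of the words would contain $xy$. We can therefore realize the move by giving the guards such colors and then recoloring $u_j$.
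\qed\end{proof}

\problem{$k$-Coloring Reachability} is the case in which every list contains all $k$ colors.

\begin{proposition}\label{prop:col}
For $k=2|\Sigma|$, \problem{$k$-Coloring Reachability} is PSPACE-complete on graphs of bandwidth at most $2(|\Sigma|+1)^2$.
\end{proposition}
\begin{proof}
In the previous construction, let the $i$-th bucket consist of $u_i$ and, if $i<n$, the guards between $u_i$ and $u_{i+1}$. Add to each bucket a clique on $k$ new vertices, properly colored in the same way in both given colorings. Join each old vertex of the bucket to the clique vertices whose colors are missing from its list. A clique vertex sees all other colors and can never be recolored, so the new edges enforce exactly the lists. Each bucket has at most $1+|\Sigma|^2+2|\Sigma|$ vertices.
\qed\end{proof}

\section{Final remarks}
A word reachable from $s$ need not be spelled by a cut of the true run. A symbol that steps back in time may choose any inputs with the required output, and so may invent a past that never occurred. This is why the invariant concerns only the future, and why the automaton need not be reversible.

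We make no claim of improving the constants. The digraph $H$ has $3|\Gamma|^2$ vertices, and Sections~\ref{sec:words} and~\ref{sec:bandwidth} use nothing about the automaton beyond the statement of Lemma~\ref{lem:ca}. Any explicit automaton with that property would therefore give explicit values of $k$ and $b$.

\end{document}
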